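\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VC}{\mathit{VCdim}}
\newcommand{\dF}{\mathit{dF}}
\newcommand{\wF}{\mathit{wF}}
\newcommand{\dH}{\mathit{dH}}
\newcommand{\DTW}{\mathit{DTW}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Tight VC-Dimension Bounds for Distance Balls of Polygonal Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider range spaces on the polygonal curves with $m$ vertices in $\RR^d$ whose ranges are distance balls centered at curves with $k$ vertices, and we determine their VC-dimension up to absolute constant factors. For the dynamic time warping distance with squared costs, it is $\Theta\bigl(dk(\log(km)+\log^2\min\{k,m\})\bigr)$ for all $d\ge1$ and $k,m\ge14$. The best previous upper bound was $O(\min\{dk^2\log m,\,dkm\log k\})$. For the Fr\'echet and Hausdorff distances, their discrete versions and the weak Fr\'echet distance, it is $\Theta(dk\log(km))$ for all $d\ge2$, $k\ge1$ and $m\ge5$. Here the upper bound was known, but was known to be tight only for $d\ge4$ and only in one parameter at a time. We also obtain the tight bound $\Theta(k\log(km))$ for planar polygonal regions under the Hausdorff distance.
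\end{abstract}

\section{Introduction}

The VC-dimension of a range space~\cite{VC71} governs how large a random sample has to be in order to represent all ranges. It controls the size of $\eps$-nets~\cite{HW87} and the sample complexity of classification. For balls of polygonal curves, it also enters the size of coresets for clustering trajectories and time series~\cite{CDRSS25,CKPR24}.

Let the centers of the balls have $k$ vertices and the curves of the ground set $m$ vertices in $\RR^d$. Br\"uning, Cheng, Driemel and Huang~\cite{BCDH} proved that the VC-dimension is $O(dk\log(km))$ under the Fr\'echet and Hausdorff distances, and $O(\min\{dk^2\log m,dkm\log k\})$ under dynamic time warping (DTW) with squared costs. This leaves two questions. The known lower bounds~\cite{DNPP21} never multiply $\log m$ by $d$ or $k$, and in the plane they do not multiply $k$ by any logarithm. Is the first bound tight? And is the additional polynomial factor in the second bound necessary, or does DTW behave like the other measures?

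In this paper, we answer both questions. The first bound is tight in all parameters simultaneously, starting in the plane. For DTW neither alternative holds: when $k=m$, the VC-dimension is $\Theta(dk\log^2k)$. The squared logarithm has the same origin as the $n^{\Theta(\log n)}$ complexity of parametric shortest paths.

\subsection{Preliminaries}

\subsubsection{Polygonal curves and regions}

We use the notation of~\cite{BCDH}. The set $\XX^d_k$ contains the polygonal curves in $\RR^d$ with $k$ vertices, where consecutive vertices may coincide. The set $\PP_k$ contains the planar polygonal regions, holes allowed, with $k$ vertices in total. We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and all constants in asymptotic notation are absolute.

\subsubsection{Distance measures}

The \term{Hausdorff distance} $d_H(P,Q)$ is the least $r$ such that every point of either set has Euclidean distance at most $r$ from the other set. The \term{discrete Hausdorff distance} $d_{\dH}$ of two curves is the Hausdorff distance of their vertex sets.

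A \term{warping path} for curves $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_k)$ is a sequence $w$ of \term{cells} $(i,j)$ that leads from $(1,1)$ to $(m,k)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. It \term{matches} $p_i$ with $q_j$ if $(i,j)\in w$. The \term{discrete Fr\'echet distance} and the \term{dynamic time warping distance} are
\[
d_{\dF}(P,Q)=\min_w\max_{(i,j)\in w}\norm{p_i-q_j},\qquad
d_{\DTW}(P,Q)=\min_w\sum_{(i,j)\in w}\norm{p_i-q_j}^2 .
\]
A \term{traversal} moves one point continuously along each curve, from the first vertices to the last. The \term{weak Fr\'echet distance} $d_{\wF}$ is the infimum, over all traversals, of the largest distance between the two points. The \term{Fr\'echet distance} $d_F$ is the same infimum over traversals that never move backwards. We have
\begin{equation}\label{eq:order}
d_H\le d_{\wF}\le d_F\le d_{\dF}\qquad\text{and}\qquad d_{\dH}\le d_{\dF}.
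\end{equation}
Repeating a vertex of a curve changes none of these five distances, and subdividing an edge does not change a region. Except for DTW, we may therefore use fewer vertices than allowed.

\subsubsection{Range spaces and VC-dimension}

The range space $\RS_{\rho,k}$ has ground set $\XX^d_m$ and ranges $\{P\mid d_\rho(P,Q)\le r\}$, where $Q\in\XX^d_k$ and $r>0$. The range space $\PS_{H,k}$ is defined likewise from $\PP_m$ and $\PP_k$. We call $P$ an \term{input} and $Q$ a \term{center}. A set of inputs is \term{shattered} if each of its subsets is cut out by a range, and $\VC$ is the largest size of a shattered set.

Each of our constructions involves finitely many inputs and centers. Parameters that are required to be large or small can therefore be chosen uniformly for all of them.

\subsection{Previous work}

\noindent{\bf Fr\'echet and Hausdorff distances.}
Driemel, Nusser, Phillips and Psarros~\cite{DNPP21} gave upper bounds between $O(dk\log(dkm))$ and $O(d^2k^2\log(dkm))$, depending on the measure. These were improved to $O(dk\log(km))$ in~\cite{BCDH,CH24}. The lower bounds of~\cite{DNPP21} are $\Omega(\max\{k,\log m\})$ for $d\ge2$ and $\Omega(\max\{dk\log k,\log(dm)\})$ for $d\ge4$. The term $dk\log k$ is the VC-dimension of $k$-fold intersections of halfspaces, determined by Csik\'os, Kupavskii and Mustafa~\cite{CKM19}. For regions, the bounds in~\cite{BCDH} are $O(k\log(km))$ and $\Omega(\max\{k,\log m\})$.

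\medskip
\noindent{\bf Dynamic time warping.}
The upper bound of~\cite{BCDH} uses one polynomial for each warping path, as does a similar bound of Conradi, Kolbe, Psarros and Rohde~\cite{CKPR24}. The latter authors also showed that a certain $(1+\eps)$-approximation of DTW has VC-dimension $O(dk\log(km/\eps))$. We are not aware of a near-linear upper bound or of a nontrivial lower bound for the exact distance.

\medskip
\noindent{\bf Parametric shortest paths.}
Suppose that the edge weights of an $n$-vertex graph are affine in one parameter. Gusfield~\cite{Gus80} showed, by halving paths, that the length of the shortest path has $n^{O(\log n)}$ linear pieces. Carstensen~\cite{Car83} and Mulmuley and Shah~\cite{MS01} gave matching constructions. Gajjar and Radhakrishnan~\cite{GR19} made these constructions planar, and used Minkowski sums to obtain an upper bound for three parameters.

\section{Our results}

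Table~\ref{tab:results} lists our bounds. They are stated formally in Theorems~\ref{thm:main} and~\ref{thm:dtw}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Object & $\rho$ & Range & VC-dimension\\
\hline\hline
curves & $\DTW$ & $d\ge1$, $k,m\ge14$ & $\Theta\bigl(dk(\log(km)+\log^2\min\{k,m\})\bigr)$\\
curves & $F,\dF,\wF,H,\dH$ & $d\ge2$, $k\ge1$, $m\ge5$ & $\Theta(dk\log(km))$\\
curves & $\dF$ & $d=1$, $k\ge4$, $m\ge10$ & $\Theta(k\log(km))$\\
curves & $F$ & $d=1$, $m\ge k\ge4$ & $\Theta(k\log(km))$\\
\hline
regions & $H$ & $k\ge3$, $m\ge14$ & $\Theta(k\log(km))$\\
\hline
\end{tabular}
\caption{In the first row, both the upper and the lower bound are new. In the other rows, the upper bound is from~\cite{BCDH} and the lower bound is new.}
\label{tab:results}
\end{table}

\noindent{\bf Fr\'echet and Hausdorff distances.}
We first show that each vertex of a center can store $\Omega(d\log m)$ bits, any one of which can be read by an input. We then show that, in the plane, an input of constant size can test whether a rectangle contains one of $\Theta(k)$ points chosen by the center. This gives $\Omega(k\log k)$. Some lower limit on $m$ is necessary. For $d=2$ and $m=1$ the ranges are intersections of $k$ disks. These lift to intersections of $k$ halfspaces in $\RR^3$, which have VC-dimension $O(k)$~\cite{DG95}.

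\medskip
\noindent{\bf Dynamic time warping.}
For the upper bound we cut a warping path into three pieces. Two of them span half of the short side of the grid, and the third spans a small fraction of the long side. A convexity argument keeps the number of subproblems from growing.

The lower bound adapts the recursion of Carstensen, Mulmuley and Shah, in which several copies of a graph read the same parameter. In our setting a parameter is a coordinate of one vertex of the center, and duplicating parameters in every round would lose more than the recursion gains. We instead let two copies with independent parameters produce two independent outputs. No parameter is lost, and round $\ell$ stores $\Omega(\ell)$ further bits in each. Storing many bits in a real parameter is also the method behind lower bounds for deep neural networks~\cite{BHLM19}.

\section{Background results}

We use the following two bounds.

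\begin{theorem}[\cite{BCDH}]\label{thm:known-upper}
Let $km\ge2$. For $\rho\in\{F,\dF,\wF,H,\dH\}$ we have $\VC(\RS_{\rho,k})=O(dk\log(km))$. Moreover, $\VC(\PS_{H,k})=O(k\log(km))$.
\end{theorem}

\begin{theorem}[\cite{DNPP21}, see also \cite{CKM19}]\label{thm:known-lower}
For $d\ge4$ and $\rho\in\{F,\dF,\wF,H,\dH\}$ we have $\VC(\RS_{\rho,k})=\Omega(dk\log k)$.
\end{theorem}

The next lemma is a variant of a construction of Pach and Tardos~\cite{PT13} and of Kupavskii, Mustafa and Pach~\cite{KMP16}. We prove it because we need exactly one point in each column.

Throughout the paper, $K=2^t$ for an integer $t\ge1$, and we identify the elements of $Z_K=\{0,\dots,K-1\}$ with strings of $t$ bits, most significant bit first. For binary strings $u,v$ with $|u|+|v|=t-1$, the \term{box} of $(u,v)$ consists of all $(x,y)\in Z_K^2$ such that $x$ begins with $u0$ and $y$ begins with $v0$. There are $tK/2$ boxes, and each is a product of two intervals. A map $f:Z_K\to Z_K$ \term{hits} a box if the box contains $(x,f(x))$ for some $x$.

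\begin{lemma}\label{lem:boxes}
For every set $\mathcal A$ of boxes, some map $f$ hits exactly the boxes in $\mathcal A$.
\end{lemma}
\begin{proof}
We choose the bits of all values $f(x)$ from left to right and maintain the following invariant. After $i$ rounds, for all strings $u'$ of length $t-i$ and $v$ of length $i$, there is exactly one $x$ that begins with $u'$ and for which $f(x)$ begins with $v$. This holds for $i=0$.

In round $i+1$, consider $(u,v)$ with $|v|=i$ and $|u|=t-i-1$. Let $x_0$ and $x_1$ be the numbers that the invariant provides for $(u0,v)$ and $(u1,v)$. These pairs partition $Z_K$. If the box of $(u,v)$ is in $\mathcal A$, append $0$ to $f(x_0)$ and $1$ to $f(x_1)$. Otherwise, do the opposite. This preserves the invariant. Since only $x_0$ can contribute a point to the box, the box is hit if and only if it is in $\mathcal A$.
\end{proof}

Finally, we replace halfspaces by large balls. For a nonconstant affine function $\phi$, let $p(\phi)$ be the center of the ball of radius $R$ that lies in $\{\phi\ge0\}$ and touches $\{\phi=0\}$ at a point independent of $R$. Every point with $\phi<0$ has distance more than $R$ from $p(\phi)$. Every fixed point with $\phi>0$ has distance at most $R$ once $R$ is large.

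\section{VC-dimension: Fr\'echet and Hausdorff distances}

\subsection{The dependence on the size of the inputs}

\begin{lemma}\label{lem:logm}
Let $d\ge2$ and $m\ge K/2+2$. For $\rho\in\{F,\dF,\wF,H,\dH\}$ we have $\VC(\RS_{\rho,k})\ge\lfloor d/2\rfloor kt$. If $k\ge3$, then also $\VC(\PS_{H,k})\ge kt$.
\end{lemma}
\begin{proof}
Let $L=5K$. For $j\in[k]$ and $\sigma\in Z_K$, define a point and an affine function in the plane by
\begin{align*}
z_{j,\sigma}&=(Lj+\sigma,\ \sigma^2-2Lj\sigma-L^2j^2),\\
\phi_{j,\sigma}(X,Y)&=Y+2(Lj-\sigma)X-L^2j^2+2Lj\sigma+\sigma^2-\tfrac12 .
\end{align*}
Expanding gives
\[
\phi_{j,\sigma}(z_{j',\sigma'})=-L^2(j-j')^2+2L(j-j')(\sigma+\sigma')+(\sigma-\sigma')^2-\tfrac12 .
\]
This is positive if $j'=j$ and $\sigma'\ne\sigma$, and negative otherwise.

Group the coordinates of $\RR^d$ into $\lfloor d/2\rfloor$ planes, and let $\phi_{j,c,\sigma}$ be $\phi_{j,\sigma}$ applied to plane $c$. Given numbers $\sigma_{j,c}\in Z_K$, let $Q=(q_1,\dots,q_k)$, where $q_j$ has the coordinates $z_{j,\sigma_{j,c}}$ in plane $c$. A leftover coordinate is set to zero. The radius is a large number $R$. For each triple $(j,c,i)$ with $i\in[t]$ we define an input $P$. It starts at the origin, visits the $K/2$ points $p(\phi_{j,c,\sigma})$ for which bit $i$ of $\sigma$ is $0$, and returns to the origin.

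Suppose that bit $i$ of $\sigma_{j,c}$ is $1$. Match the first vertex of $P$ with $q_1,\dots,q_j$, all inner vertices with $q_j$, and the last vertex with $q_j,\dots,q_k$. This shows $d_{\dF}(P,Q)\le R$, so all five distances are at most $R$ by~\eqref{eq:order}.

Suppose that the bit is $0$, and let $\phi=\phi_{j,c,\sigma_{j,c}}$. Then $p(\phi)$ is a vertex of $P$, and $\phi$ is negative on the convex hull of $Q$. Hence $p(\phi)$ has distance more than $R$ from that hull, and all five distances exceed $R$. As the bits are arbitrary, the inputs are shattered.

For regions, take $d=2$ and replace the curves by their convex hulls, after moving the two ends of $P$ slightly so that $P$ is not collinear. The points $q_j$ are in convex position, because each is separated from the others by some $\phi_{j,\sigma}$. Passing to convex hulls does not increase the Hausdorff distance of two vertex sets, so the first case remains valid. The second case is unchanged.
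\end{proof}

\subsection{The dependence on the size of the centers}

Each construction in this section has one input for each box and one center for each map $f$. The input lies in the ball if and only if $f$ misses the box. By Lemma~\ref{lem:boxes}, the $tK/2$ inputs are then shattered.

\begin{lemma}\label{lem:frechet-k}
Let $d=2$, $m\ge5$ and $k\ge2K+1$. For $\rho\in\{F,\dF,\wF\}$ we have $\VC(\RS_{\rho,k})\ge tK/2$.
\end{lemma}
\begin{proof}
On the unit circle, choose distinct points $w_0,\dots,w_K$ close to $(0,1)$, and distinct points $z_0,\dots,z_{K-1}$, in this order, close to $(0,-1)$. For an interval $J\subseteq Z_K$, take a short open arc that contains $z_y$ exactly for $y\in J$, and let $-\nu$ be its midpoint. There is a $\lambda>1$ such that the points of the circle at distance more than $2$ from $p_J=\lambda\nu$ form exactly this arc. The point $p_J$ is close to $(0,1)$. If all points are close enough to their limits, then $\langle3w_a-p_J,\,p_J-z_y\rangle>0$ for all $a,J,y$. Thus, on the segment from $p_J$ to $3w_a$, the point nearest to $z_y$ is $p_J$.

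The radius is $2$. The center for $f$ and the input for the box $[a,b]\times J$ are
\[
Q=(w_0,z_{f(0)},w_1,\dots,z_{f(K-1)},w_K),\qquad P=(0,\,3w_a,\,p_J,\,3w_{b+1},\,0).
\]
If $f$ misses the box, match $3w_a$ with $w_a$, match $3w_{b+1}$ with $w_{b+1}$, match $p_J$ with the vertices in between, and match the two ends of $P$ with the rest. This shows $d_{\dF}(P,Q)\le2$.

Now let $f(x)\in J$ with $x\in[a,b]$, and suppose that $d_{\wF}(P,Q)\le2$. The only point of the unit disk within distance $2$ of $3w_a$ is $w_a$, and $Q$ passes through it only once. The same holds for $w_{b+1}$. Consider a traversal whose largest distance is sufficiently close to $2$. Whenever its point on $P$ is at the second vertex, its point on $Q$ is before the vertex $z_{f(x)}$ between $w_x$ and $w_{x+1}$. Whenever its point on $P$ is at the fourth vertex, its point on $Q$ is after that vertex. During some time interval, the point on $P$ moves from the second to the fourth vertex without leaving the two middle edges. In this interval the point on $Q$ passes $z_{f(x)}$, and the distance is then at least $\norm{p_J-z_{f(x)}}>2$. This is a contradiction, and~\eqref{eq:order} completes the proof.
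\end{proof}

\begin{lemma}\label{lem:hausdorff-k}
Let $d=2$. Each of the following range spaces has VC-dimension at least $tK/2$:
\begin{enumerate}
\item[(i)] $\RS_{\dH,k}$, if $m\ge4$ and $k\ge K+4$;
\item[(ii)] $\RS_{H,k}$, if $m\ge5$ and $k\ge3K+5$;
\item[(iii)] $\PS_{H,k}$, if $m\ge14$ and $k\ge4K+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $[a,b]\times[\alpha,\beta]$ for the box and $(X,Y)$ for the coordinates of the plane.

Consider (i). The radius $R$ is large. The vertices of $Q$ are the points $(x,f(x))$ and the four points $(\pm R,0)$, $(0,\pm R)$. The vertices of $P$ are the points $p(\phi)$ for the four functions $a-\frac12-X$, $X-b-\frac12$, $\alpha-\frac12-Y$ and $Y-\beta-\frac12$. These two sets of four points have a Hausdorff distance that is independent of $R$. The point $(x,f(x))$ is within distance $R$ of a vertex of $P$ if and only if it is outside the box.

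Consider (ii). For $x,y\in Z_K$ with bits $x_h,y_h$, let $\ell_{x,y}$ be the line
\[
Y=\sum_{h=1}^t x_h9^{-h}+X\sum_{h=1}^t y_h9^{-h}.
\]
Let the box prescribe the first $i$ bits of $x$ and the first $j$ bits of $y$. At $X=3\cdot9^{j-i}$ the line satisfies
\[
9^iY=\sum_h x_h3^{2(i-h)}+\sum_h y_h3^{2(j-h)+1}.
\]
This is a ternary expansion with digits $0$ and $1$ in distinct positions. Its integer part encodes exactly the first $i$ bits of $x$ and the first $j$ bits of $y$, and its fractional part is below $1/2$. Hence some vertical segment meets $\ell_{x,y}$ if and only if $(x,y)$ is in the box. Thicken it to an open axis-parallel rectangle $O\subset\{0<X<9^t\}$ with the same property.

The radius $R$ is large. The input $P$ is the boundary of the rectangle obtained by moving each side of $O$ outwards by $R$. The center $Q$ starts at $(-R,-R)$ and runs once around the square $[-R,R]^2$. Then, for each $x$, it goes to the point of $\ell_{x,f(x)}$ with $X=0$, follows this line to $X=9^t$, and returns along it to $X=0$. Every point of $P$ is within distance $R$ of the boundary of the square, and hence of $Q$. The points of $[-R,R]^2$ at distance more than $R$ from $P$ form the set $O$. So $d_H(P,Q)\le R$ if and only if $Q$ avoids $O$, that is, if and only if $f$ misses the box.

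Consider (iii). The radius is $1$. Let $\eps=1/(4K)$ and $W=[-3,4K]\times[-2,2]$. The center $Q$ is $W$ with $K$ axis-parallel square holes of half side length $1+\eps/4$, centered at the points $(4x,\eps f(x))$. The points of $W$ at distance more than $1$ from $Q$ form open squares of half side length $\eps/4$ with the same centers. The input $P$ is $W$ with one hole. This hole is the rectangle $[-2,4K-2]\times[-\frac12,\frac12]$ minus the L-shaped set
\[
\bigl([4a-1,4b+1]\times[\eps(\alpha-\tfrac12),\eps(\beta+\tfrac12)]\bigr)\ \cup\ \bigl([4a-1,4a-\tfrac12]\times[\eps\alpha,\tfrac12]\bigr).
\]
So $P$ has $14$ vertices, and every point of $W$ is within distance $1/2$ of $P$. Finally, $P$ meets one of the small open squares if and only if $f$ hits the box.
\end{proof}

\subsection{Curves on the line}

\begin{lemma}\label{lem:line}
Let $d=1$.
\begin{enumerate}
\item[(i)] If $k\ge3g+1$ and $m\ge2g-2+K$, then $\VC(\RS_{\rho,k})\ge gt$ for $\rho\in\{F,\dF\}$.
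\item[(ii)] If $k\ge6K+4$ and $m\ge10$, then $\VC(\RS_{\dF,k})\ge tK/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts the radius $R$ is large. Each center is a sequence of pairs of vertices, with a vertex $0$ before and after every pair.

Consider (i). Given $\sigma_1,\dots,\sigma_g\in Z_K$, let $x_j=jK+\sigma_j$, and let the $j$th pair of $Q$ be $(x_j+\frac14+R,\ x_j-\frac14-R)$. The input for $(j,i)\in[g]\times[t]$ is a sequence of pairs, sorted by increasing position. For each $h\ne j$ it has the pair $(hK+K-\frac34,\ hK-\frac14)$. For each $\sigma$ whose bit $i$ is $1$ it has the pair $(jK+\sigma+\frac14,\ jK+\sigma-\frac14)$.

If bit $i$ of $\sigma_j$ is $1$, each pair of $Q$ can be matched with its own pair of $P$, and the zeros of $Q$ with the rest. So $d_{\dF}(P,Q)\le R$. Otherwise, the vertices of $P$ are at first all below $x_j-\frac12$ and afterwards all above $x_j+\frac12$. Then $P$ never descends from $x_j+\frac18$ to $x_j-\frac18$, and so $d_F(P,Q)\ge R+\frac18$.

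Consider (ii). The pairs of $Q$ are $(y+3K,\ y-3K)$, where $y$ runs through the sequence
\[
K,\ f(0),\ K+1,\ f(1),\ \dots,\ f(K-1),\ 2K.
\]
For an interval $J=[\alpha,\beta]\subseteq[0,2K]$, let $T(J)$ be the pair $(\alpha+3K+R,\ \beta-3K-R)$. Its first vertex can be matched only with vertices of value at least $\alpha+3K>0$, and its second only with vertices of value at most $\beta-3K<0$. The step of a warping path from the first vertex to the second must therefore traverse a pair of $Q$ with $y\in J$. For the box $[a,b]\times J$ let
\[
P=\bigl(0,\ T(\{K+a\}),\ 0,\ T(J),\ 0,\ T(\{K+b+1\}),\ 0\bigr).
\]
The zeros of $P$ can be matched with anything. Hence $d_{\dF}(P,Q)\le R$ if and only if $f$ hits the box, and Lemma~\ref{lem:boxes} applies.
\end{proof}

\subsection{VC-dimension results}

\begin{theorem}\label{thm:main}
We have $\VC(\RS_{\rho,k})=\Theta(dk\log(km))$ in each of the following cases:
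\begin{enumerate}
\item[(i)] $\rho\in\{F,\dF,\wF,H,\dH\}$, $d\ge2$, $k\ge1$ and $m\ge5$;
\item[(ii)] $\rho\in\{F,\dF\}$, $d=1$ and $m\ge k\ge4$;
\item[(iii)] $\rho=\dF$, $d=1$, $k\ge4$ and $m\ge10$.
\end{enumerate}
For $k\ge3$ and $m\ge14$ we have $\VC(\PS_{H,k})=\Theta(k\log(km))$.
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{thm:known-upper}. In each lemma we take $K$ as large as possible.

For (i), Lemma~\ref{lem:logm} gives $\Omega(dk\log m)$, which suffices when $k$ is bounded by a constant. For larger $k$ we also have $\Omega(dk\log k)$, by Lemmas~\ref{lem:frechet-k} and~\ref{lem:hausdorff-k} if $d\le3$ and by Theorem~\ref{thm:known-lower} if $d\ge4$. The larger of the two bounds is $\Omega(dk\log(km))$. Regions are handled in the same way.

For (ii), apply Lemma~\ref{lem:line}(i) with $g=\lfloor(k-1)/3\rfloor$. For (iii), it remains to treat $m<k$. Lemma~\ref{lem:line}(ii) applies if $k\ge16$, and otherwise both $k$ and $m$ are bounded.
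\end{proof}

\section{VC-dimension: Upper bound for dynamic time warping}

A \term{polyhedral partition} of $\RR^D$ is a partition into finitely many parts, each described by finitely many strict or weak linear inequalities. The following lemma is an analogue of Weibel's result~\cite{Wei12} that the vertices of a Minkowski sum of many polytopes can be counted through small partial sums.

\begin{lemma}\label{lem:refine}
Consider $n$ polyhedral partitions of $\RR^D$. For $S\subseteq[n]$, let $N(S)$ be the number of nonempty parts in the common refinement of the partitions indexed by $S$, with $N(\emptyset)=1$. Then
\[
N([n])\le\sum_{S\subseteq[n],\ |S|\le D}N(S).
\]
\end{lemma}
\begin{proof}
Fix a description of every part $C$. Let $C^\delta\subseteq C$ be obtained by replacing each strict inequality $\phi>0$ with $\phi\ge\delta$. Choose $\delta>0$ so small that $\bigcap_iC_i^\delta$ is nonempty for every nonempty part $\bigcap_iC_i$ of the common refinement.

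Let $y$ be the point of least norm in the closed polyhedron $\bigcap_iC_i^\delta$. It is a nonnegative combination of the inner normals of the inequalities that are tight at $y$. By Carath\'eodory's theorem, at most $D$ of them are needed. Hence $y$ is also the point of least norm in $\bigcap_{i\in S}C_i^\delta$ for some $S$ with $|S|\le D$. The set $S$ and the parts $(C_i)_{i\in S}$ determine $y$, and $y$ determines all of $C_1,\dots,C_n$.
\end{proof}

Consider a grid with $\mu$ columns and $M$ rows, where $2\le\mu\le M$. A \term{path problem} consists of a start cell, an end cell that can be reached from it, and a weight for each cell that is an affine function of $y\in\RR^D$. Paths take the same steps as warping paths. The \term{solution} at $y$ is the path of least total weight from the start to the end, where ties are broken by the lexicographic order of the step sequences. The solution induces a polyhedral partition of $\RR^D$. Every contiguous piece of a solution is the solution of the problem with the same weights and the endpoints of that piece.

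\begin{lemma}\label{lem:paths}
Let $\tau=\lceil\log\mu\rceil+\lceil\log M/\log\mu\rceil$. For any collection of at most $D$ path problems, at most $\mu^{8D\tau}$ different tuples of solutions occur as $y$ ranges over $\RR^D$.
\end{lemma}
\begin{proof}
Say that a problem has \term{rank} at most $s$ if, for some integers $a,b\ge0$ with $a+b\le s$, it spans at most $2^a$ columns and at most $\mu^b$ rows. Every problem has rank at most $\tau$. We prove the bound $\mu^{8Ds}$ for problems of rank at most $s$ by induction on $s$. A problem with $a=0$ or $b=0$ has only one path and can be ignored. This also settles $s\le1$.

Let $a,b\ge1$. Divide the columns of the problem into a nonempty left part and a right part, each with at most $2^{a-1}$ columns. Divide its rows into at most $\mu$ slabs, each with at most $\mu^{b-1}$ consecutive rows. Given a solution, let $\Sigma$ be the slab that contains its last cell in the left part. Cut the solution into the pieces before, inside and after $\Sigma$, where the first and the third may be empty.

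The first piece lies in the left part, the second in one slab, and the third in the right part. So each piece is the solution of a problem of rank at most $s-1$. These problems are determined by $\Sigma$ and by the columns of the at most four cells adjacent to the cuts. This leaves at most $\mu^5$ possibilities.

Fix one possibility for each of the given problems, which can be done in at most $\mu^{5D}$ ways. We obtain at most $3D$ problems of rank at most $s-1$, and their solutions determine the original ones. By Lemma~\ref{lem:refine} and induction, they have at most $2^{3D}\mu^{8D(s-1)}$ tuples of solutions. Since $\mu\ge2$, the total is at most $\mu^{8Ds}$.
\end{proof}

\begin{theorem}\label{thm:dtw-upper}
For $d\ge1$ and $k,m\ge2$ we have $\VC(\RS_{\DTW,k})=O\bigl(dk(\log(km)+\log^2\min\{k,m\})\bigr)$.
\end{theorem}
\begin{proof}
Let $\mu=\min\{k,m\}$, $M=\max\{k,m\}$ and $D=(d+1)k+1$. Represent a ball by the vector $y\in\RR^D$ that lists the vertices $q_j$, the numbers $\norm{q_j}^2$ and the radius $r$. For a fixed input, each weight $\norm{p_i-q_j}^2$ is affine in $y$. So every input defines a path problem, after transposing the grid if necessary. Partition $\RR^D$ according to the solution of this problem and according to whether its weight is at most $r$. This is a polyhedral partition.

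Suppose that $n\ge D$ inputs are shattered. Then the common refinement of their partitions has at least $2^n$ parts. There are at most $(3n/D)^D$ sets $S\subseteq[n]$ with $|S|\le D$, and each has $N(S)\le2^D\mu^{8D\tau}$ by Lemma~\ref{lem:paths}. Lemma~\ref{lem:refine} gives $2^n\le(6n/D)^D\mu^{8D\tau}$. With $x=n/D$, this means
\[
x\le\log(6x)+8\tau\log\mu\le x/2+3+8\tau\log\mu .
\]
Hence $n\le D(6+16\tau\log\mu)$, and $\tau\log\mu\le\log^2\mu+2\log\mu+\log M$.
\end{proof}

\section{VC-dimension: Lower bound for dynamic time warping}

\subsection{Technical lemmas}

Fix a unit vector $e\in\RR^d$. We first show that every input may have its own threshold.

\begin{lemma}\label{lem:offset}
Consider $N$ curves $P\in\XX^d_{m-1}$, each with a real number $\theta_P$. Suppose that each subfamily has the form $\{P\mid d_{\DTW}(P,Q)\le\theta_P+\theta\}$ for some $Q\in\XX^d_{k-1}$ and $\theta\in\RR$. Then $\VC(\RS_{\DTW,k})\ge N$.
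\end{lemma}
\begin{proof}
Fix one pair $(Q,\theta)$ for each subfamily, and let $C$ exceed all $|\theta_P|$ and $|\theta|$. Prepend the vertex $(\Lambda+\sqrt{C-\theta_P})e$ to $P$ and the vertex $\Lambda e$ to $Q$. For large $\Lambda$, an optimal warping path matches the new vertices only with each other, so the distance grows by exactly $C-\theta_P$. Use the radius $C+\theta$.
\end{proof}

Next we express an alignment problem in $\RR^{2d}$ by DTW in $\RR^d$. Similar padding and alignment gadgets appear in the reductions of Bringmann and K\"unnemann~\cite{BK15} and Kuszmaul~\cite{Kus19}. For a sequence $p=(p_1,\dots,p_n)$ of vectors $p_i=(p_i',p_i'')\in\RR^{2d}$, let $\norm p^2=\sum_i\norm{p_i}^2$ and
\[
\widehat p=(0,\,p_1',p_1'',\,0,\,p_2',p_2'',\,0,\,\dots,\,0,\,p_n',p_n'',\,0)\in\XX^d_{3n+1}.
\]
We call $p_i'$ and $p_i''$ the \term{letters} of the \term{word} $p_i$. Any of the zeros may be repeated, and this is how we pad curves to a prescribed size.

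An \term{alignment} of $p$ and $q=(q_1,\dots,q_\kappa)$ is a sequence of $\min\{n,\kappa\}$ pairs $(i,j)$ that increases strictly in both coordinates. Its \term{value} is the sum of $\langle p_i,q_j\rangle$ over its pairs, and $\al(p,q)$ is the largest value of an alignment. A warping path for $\widehat p$ and $\widehat q$ \term{follows} an alignment if two conditions hold. Corresponding letters of aligned words are matched with each other and with nothing else. Every other letter is matched with one zero and with nothing else. Each alignment is followed by some warping path, and the cost of such a path is $\norm p^2+\norm q^2$ minus twice the value.

\begin{lemma}\label{lem:words}
For all $k$ and $m$ there is an open neighborhood $U$ of $u=(e,-e)$ with the following property. If all words of $p$ and $q$ lie in $U$, and $\widehat p$ and $\widehat q$ have at most $\max\{k,m\}$ vertices each, then every optimal warping path follows an alignment of largest value. In particular,
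\[
d_{\DTW}(\widehat p,\widehat q)=\norm p^2+\norm q^2-2\,\al(p,q).
\]
\end{lemma}
\begin{proof}
By symmetry, let $n\ge\kappa$. There are finitely many warping paths, and their costs are continuous. So it suffices to consider the case that all words equal $u$, and to show that every path of cost at most $2(n-\kappa)$ follows an alignment.

We distribute the cost of a path among the letters. A cell with a letter and a zero costs $1$, which we charge to the letter. A cell with opposite letters costs $4$, of which we charge $1$ to the letter of $\widehat p$ and $3$ to the letter of $\widehat q$. For a letter $\lambda$ of $\widehat q$, let $c_\lambda$ be the number of equal letters matched with it. Between two equal letters of $\widehat p$ there are an opposite letter and a zero, so $\lambda$ is charged at least $4\max\{c_\lambda-1,0\}$. At least $2n-\sum_\lambda c_\lambda$ letters of $\widehat p$ are not matched with an equal letter, and each of them is charged at least $1$. The cost is therefore at least
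\[
2(n-\kappa)+\sum_\lambda\bigl(1-c_\lambda+4\max\{c_\lambda-1,0\}\bigr)\ \ge\ 2(n-\kappa).
\]
In case of equality, every letter of $\widehat q$ has exactly one equal partner, and these partners are distinct. Neither the letters of $\widehat q$ nor their partners are charged, and every other letter of $\widehat p$ is charged exactly $1$. So partners are matched only with each other, and every other letter is matched with one zero. The partners of the two letters of a word of $\widehat q$ are then consecutive vertices $e,-e$ of $\widehat p$, and thus form a word.
\end{proof}

Since $2d\ge2$, the set $U$ contains infinitely many vectors of norm $\sqrt2$. Two such vectors have inner product $2$ if they are equal, and less than $2$ otherwise.

\begin{lemma}\label{lem:dtw-k}
If $m\ge11$ and $k\ge6K+5$, then $\VC(\RS_{\DTW,k})\ge\max\{1,d-1\}\cdot tK/2$.
\end{lemma}
\begin{proof}
A center will store a map $f_c:Z_K\to Z_K$ for each $c\in[\max\{1,d-1\}]$. Let $\eta>0$ be small and let $\gamma\in[0,K]$. If $d\ge2$, choose orthonormal vectors $\omega_c,\omega_c'\in u^\perp$ and put
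\[
q_x=u+\eta\sum_c\bigl(f_c(x)\omega_c+f_c(x)^2\omega_c'\bigr),\qquad p_{c,\gamma}=u+\eta(2\gamma\omega_c-\omega_c').
\]
If $d=1$, choose a unit vector $\omega_1\in u^\perp$ and put $q_x=(1-\eta^2f_1(x)^2/2)u+\eta f_1(x)\omega_1$ and $p_{1,\gamma}=u+2\eta\gamma\omega_1$. In both cases,
\[
\langle p_{c,\gamma},q_x\rangle=2+\eta^2\bigl(\gamma^2-(f_c(x)-\gamma)^2\bigr).
\]
Choose distinct vectors $v_0,\dots,v_K\in U\setminus\{u\}$ of norm $\sqrt2$, and let $q=(v_0,q_0,v_1,\dots,q_{K-1},v_K)$. For an index $c$ and a box $[a,b]\times[\gamma-\delta,\gamma+\delta]$, let $p=(v_a,p_{c,\gamma},v_{b+1})$.

As $\eta\to0$, the value of an alignment tends to $6$ if it pairs $v_a$ and $v_{b+1}$ with their copies and $p_{c,\gamma}$ with some $q_x$. Otherwise it tends to a smaller number. For small $\eta$, Lemma~\ref{lem:words} therefore gives
\[
d_{\DTW}(\widehat p,\widehat q)=\norm p^2+\norm q^2-12-2\eta^2\gamma^2+2\eta^2\min_{x\in[a,b]}(f_c(x)-\gamma)^2 .
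\]
The minimum is at most $\delta^2$ if and only if $f_c$ hits the box. Apply Lemmas~\ref{lem:boxes} and~\ref{lem:offset} with $\theta=\norm q^2$ and $\theta_P=\norm p^2-12+2\eta^2(\delta^2-\gamma^2)$.
\end{proof}

\subsection{Encoding of lists}

The other two lower bounds use a combinatorial model.

\begin{definition}
A \term{list} with $\kappa$ labels is a finite sequence of entries, each consisting of a label $j\in[\kappa]$ and an affine function $\psi:\RR\to\RR$. A \term{selection} is a subsequence whose labels are $1,2,\dots,\kappa$ in this order, and we require that one exists. The cost of a selection at $y\in\RR^\kappa$ is the sum of $\psi(y_j)$ over its entries $(j,\psi)$. The \term{cost} of the list is the least cost of a selection. A family of lists is \term{shattered} if each subfamily consists, for some $y$, of exactly the lists of cost at most $0$.
\end{definition}

\begin{lemma}\label{lem:lists}
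Suppose that $N$ lists with $\kappa$ labels and at most $n$ entries each are shattered. If $m\ge3n+8$ and $k\ge3g(\kappa+1)+5$, then $\VC(\RS_{\DTW,k})\ge(2d-1)gN$.
\end{lemma}
\begin{proof}
Fix $2^N$ vectors $y$ that witness the shattering. A center will store one of them, $y^{h,c}$, for each $h\in[g]$ and $c\in[2d-1]$. There will be one input for each $h$, each $c$ and each list.

Choose distinct $u_1,\dots,u_\kappa\in U$ of norm $\sqrt2$, and an orthonormal basis $(\omega_{j,c})_c$ of each $u_j^\perp$. Let $\eta>0$ be small, and define $q^h=(q^h_1,\dots,q^h_\kappa)$ by
\[
q_j^h=u_j+\eta\sum_cy_j^{h,c}\,\omega_{j,c}.
\]
Given a list and an index $c$, form a sequence $p$ by replacing each entry with label $j$ and function $\psi(\xi)=\alpha+\beta\xi$ by the word
\[
(1-\eta^2\alpha/2)\,u_j-\eta\beta\,\omega_{j,c}.
\]
The inner product of this word with $q_j^h$ is $2-\eta^2\psi(y_j^{h,c})$. Its inner product with $q^h_{j'}$ for $j'\ne j$ tends to a number less than $2$ as $\eta\to0$. So for small $\eta$ the best alignment comes from a cheapest selection. If $\Gamma$ is the cost of the list at $y^{h,c}$, then Lemma~\ref{lem:words} gives
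\begin{equation}\label{eq:block}
d_{\DTW}(\widehat p,\widehat{q^h})=\norm p^2+\norm{q^h}^2-4\kappa+2\eta^2\Gamma .
\end{equation}

It remains to direct the input to the right value of $h$. Choose distinct $v_0,\dots,v_g\in U$ of norm $\sqrt2$ and a large $R$, and form the concatenations
\[
p^*=(Rv_{h-1},\,p,\,Rv_h),\qquad q^*=(Rv_0,\,q^1,\,Rv_1,\,\dots,\,q^g,\,Rv_g).
\]
Let $P=\widehat{p^*}$, padded to $m-1$ vertices by repeating a zero of $\widehat p$. Let $Q=\widehat{q^*}$, padded to $k-1$ vertices by repeating its last zero.

As $R\to\infty$, the curves $P/R$ and $Q/R$ converge to the curves of the sequences $(v_{h-1},v_h)$ and $(v_0,\dots,v_g)$, with repeated zeros. The unique best alignment of these sequences pairs equal words. For large $R$, every optimal warping path for $P$ and $Q$ is also optimal for the limit curves. By Lemma~\ref{lem:words}, it matches the letters of $Rv_{h-1}$ and $Rv_h$ with their copies in $Q$ and with nothing else. Between these two words it is an optimal path for $\widehat p$ and $\widehat{q^h}$. Outside them, it matches each vertex of $Q$ once with the origin. Together with~\eqref{eq:block}, this yields
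\begin{align*}
d_{\DTW}(P,Q)&=\norm{q^*}^2-4R^2-\norm{q^h}^2+d_{\DTW}(\widehat p,\widehat{q^h})\\
&=\norm{q^*}^2+\bigl(\norm p^2-4R^2-4\kappa\bigr)+2\eta^2\Gamma .
\end{align*}
Apply Lemma~\ref{lem:offset} with $\theta=\norm{q^*}^2$ and $\theta_P=\norm p^2-4R^2-4\kappa$.
\end{proof}

\begin{lemma}\label{lem:dtw-m}
There is a shattered family of $t$ lists with two labels and $K/2+1$ entries each.
\end{lemma}
\begin{proof}
For each $\sigma\in Z_K$ whose bit $i$ is $1$, list $i$ has an entry with label $1$ and function $\xi\mapsto\sigma^2-2\sigma\xi$. It ends with an entry with label $2$ and function $\xi\mapsto\xi$. For $x\in Z_K$, its cost at $y=(x,x^2)$ is the least value of $(\sigma-x)^2$. This is at most $0$ if and only if bit $i$ of $x$ is $1$.
\end{proof}

\subsection{The recursive construction}

We now construct $\Omega(\kappa\log^2\kappa)$ shattered lists with $\kappa$ labels.

\begin{definition}
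A \term{gadget} $G$ of length $L$ assigns an affine function $\psi_{j,b,s}:\RR\to\RR$ to each \term{layer} $j\in[L]$, each integer \term{state} $b\ge0$ and each \term{step} $s\in\{0,1\}$. For a start state $b$, a string $s\in\{0,1\}^L$ and $y\in\RR^L$, let
\[
G(b,s;y)=\sum_{j=1}^L\psi_{j,\,b+s_1+\dots+s_{j-1},\,s_j}(y_j).
\]
The gadget \term{emits} $z\in\RR$ along the string $s^*$ at $y$ with \term{strength} $B$ if there is a number $C$ such that, for all integers $0\le b\le B$,
\[
G(b,s^*;y)=C+bz\qquad\text{and}\qquad G(b,s;y)\ge C+bz+B\quad\text{for all }s\ne s^*.
\]
\end{definition}

Thus the best string does not depend on the start state, and the emitted number is the price of starting one state higher. This use of the start state, and the middle layers in the next proof, are modeled on~\cite{Car83,MS01,GR19}.

Let $L_0=1$ and $T_0=0$, and for $\ell\ge1$ let
\[
L_\ell=2L_{\ell-1}+2^{\lfloor\ell/2\rfloor},\qquad T_\ell=2T_{\ell-1}+2^{\ell-1}\lfloor\ell/2\rfloor .
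\]
Dividing by $2^\ell$ and summing shows that $L_\ell<3\cdot2^\ell$ and $T_\ell=2^{\ell-1}\lfloor\ell^2/4\rfloor$. Given gadgets $G_i$ of a common length $L$, a \term{probe} is a pair $(i,\chi)$ with $\chi\in\{-1,0,1\}^L$.

\begin{lemma}\label{lem:gadgets}
For all $\ell\ge0$ and $B\ge1$ there are $2^\ell$ gadgets $G_i$ of length $L_\ell$ and $T_\ell$ probes with the following property. Prescribe any number $z_i\in[-1,1]$ for each gadget and any bit for each probe. Then there are a vector $y$ and strings $s_i^*$ such that
\begin{enumerate}
\item[(i)] each $G_i$ emits $z_i$ along $s_i^*$ at $y$ with strength $B$, and
\item[(ii)] for each probe $(i,\chi)$, the number $\langle\chi,s_i^*\rangle$ is the prescribed bit.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell=0$, take $\psi_{1,b,s}(y)=by+Bs$, with $y=z_1$ and $s^*_1=0$.

Let $\ell\ge1$, and put $n=2^{\lfloor\ell/2\rfloor}$, $L=L_\ell$, $B'=B+L^2$ and $\eps=1/(8L(B+L))$. Take the gadgets for $\ell-1$ and $B'$, multiply all their costs by $n$, and call the results $G_i$. They can emit any prescribed numbers in $[-n,n]$ with strength $B'$.

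\smallskip
\textbf{The gadgets.} For each $i$ and $\theta\in\{0,1\}$, let $H_{i,\theta}$ be the concatenation of three parts:
\begin{itemize}
\item a left copy of $G_i$, with all costs multiplied by $1+\theta\eps$;
\item $n$ middle layers, the $j$th of which charges $s\,(j-\frac12-\theta\eps b)$ for step $s$ in state $b$;
\item a right copy of $G_i$.
\end{itemize}
The new gadgets are $(20/\eps)H_{i,\theta}$. There are $2^\ell$ of them, and they have length $L$. The two copies occupy different layers, so their parameters can be chosen independently.

\smallskip
\textbf{The probes.} Each old probe $(i,\chi)$ gives two probes for the gadget $(i,0)$, one on the left copy and one on the right copy. In addition, for each $i$ and each of the $\lfloor\ell/2\rfloor$ lowest bit positions, we add a probe for the gadget $(i,0)$ that is supported on the middle layers. Its $j$th middle entry is $\mathrm{bit}(j)-\mathrm{bit}(j-1)$, where $\mathrm{bit}(\cdot)$ is the bit in that position. On a middle string $1^\sigma0^{n-\sigma}$ it evaluates to $\mathrm{bit}(\sigma)$. There are $T_\ell$ probes in total.

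\smallskip
\textbf{The parameters.} Let the numbers $z_{i,\theta}\in[-1,1]$ and the bits be prescribed. The bits of the middle probes of $i$ form a number $\sigma_i\in\{0,\dots,n-1\}$. Put
\[
z_i^-=\sigma_i+\frac{z_{i,1}-z_{i,0}}{20},\qquad z_i^+=-z_i^-+\frac{\eps z_{i,0}}{20}.
\]
Then $|z_i^++\sigma_i|\le1/8$ and $|z_i^\pm|\le n$. By induction, we can choose the parameters of the left layers so that each $G_i$ emits $z_i^-$ and all left probes have their prescribed bits. We do the same on the right with the numbers $z_i^+$. For both values of $\theta$, let $s^*$ consist of the resulting left string, the middle string $1^{\sigma_i}0^{n-\sigma_i}$ and the resulting right string. Then (ii) holds.

\smallskip
\textbf{The emitted numbers.} Fix $i$ and $\theta$, and drop the index $i$ from $z_i^\pm$ and $\sigma_i$. Let $0\le b\le B$, and split a string into its three parts $s=(s^-,s^0,s^+)$. All states are at most $B+L\le B'$. Let $|s^-|$ be the number of ones in $s^-$, and let $C^\pm$ be the constants of the two copies. Then
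\begin{equation}\label{eq:gadget}
\begin{split}
H_{i,\theta}(b,s;y)={}&(1+\theta\eps)(C^-+bz^-)+C^++(b+|s^-|)z^+\\
&+\sum_{j=1}^ns_j^0\,\bigl(j-\tfrac12+z^+\bigr)-\theta\eps E+X .
\end{split}
\end{equation}
Here $E$ is the sum of the states in which the middle layers take a step $1$, so $0\le\eps E\le1/8$. The term $X$ is the excess cost of the two copies. It is $0$ if both outer parts of $s$ agree with $s^*$, and at least $B'$ otherwise.

The coefficient $j-\frac12+z^+$ is at most $-3/8$ for $j\le\sigma$ and at least $3/8$ for $j>\sigma$. Compare $s\ne s^*$ with $s^*$ in~\eqref{eq:gadget}. If they differ only in the middle, then $s$ costs at least $\frac38-\frac18=\frac14$ more. If they differ in an outer part, then $s$ costs at least $B'-Ln-\frac18\ge\frac14$ more.

For $s=s^*$ we have $E=\sigma(b+|s^-|)+\binom\sigma2$. So~\eqref{eq:gadget} is affine in $b$, with slope
\[
z^-+z^++\theta\eps(z^--\sigma)=\frac{\eps}{20}\bigl(z_{i,0}+\theta(z_{i,1}-z_{i,0})\bigr)=\frac{\eps}{20}\,z_{i,\theta}.
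\]
After multiplication by $20/\eps$, the slope is $z_{i,\theta}$, and every string other than $s^*$ costs at least $5/\eps\ge B$ more. This proves (i).
\end{proof}

\begin{lemma}\label{lem:dtw-square}
For every $\ell\ge0$ there is a shattered family of $T_\ell$ lists with $\kappa\le2^{\ell+2}$ labels and $\kappa(\kappa+1)$ entries each.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:gadgets} with $B=L_\ell$ and all $z_i=0$, and let $\kappa=L_\ell+2^\ell$. For a probe $(i,\chi)$, modify $G_i$ as follows. Subtract $\chi_js$ from the cost of step $s$ in layer $j$. Then append $2^\ell$ layers, of which the $i$th costs $y_{L_\ell+i}+\frac12$ in every state and for both steps, while the others cost nothing.

Given bits for the probes, take the vector provided by Lemma~\ref{lem:gadgets} and extend it by $y_{L_\ell+i}=-C_i$, where $C_i$ is the constant of $G_i$. Start the modified gadget in state $0$. A string that begins with $s_i^*$ costs $\frac12-\langle\chi,s_i^*\rangle$. Every other string costs at least $B-L_\ell+\frac12>0$. So the least cost is at most $0$ if and only if the bit of the probe is $1$.

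It remains to turn a gadget of length $\kappa$, started in state $0$, into a list. Create an entry $(j,b,s)$ with label $j$ and function $\psi_{j,b,s}$ for all $j\in[\kappa]$, $0\le b<j$ and $s\in\{0,1\}$. These are $\kappa(\kappa+1)$ entries. Sort them by $2b+s$, breaking ties by increasing $j$ if $s=0$ and by decreasing $j$ if $s=1$. Then $(j,b,s)$ precedes $(j+1,b',s')$ if and only if $b+s\le b'$. So the selections are the sequences $(j,b_j,s_j)_{j\in[\kappa]}$ with $b_{j+1}\ge b_j+s_j$ for all $j<\kappa$, where necessarily $b_1=0$.

Subtract $\Lambda s$ from the function of each entry $(j,b,s)$ with $j<\kappa$, and add $\Lambda b$ to the function of each entry $(\kappa,b,s)$. This adds
\[
\Lambda\sum_{j<\kappa}(b_{j+1}-b_j-s_j)
\]
to the cost of a selection. Only finitely many vectors $y$ are used. For large $\Lambda$, a cheapest selection at each of them has $b_{j+1}=b_j+s_j$ for all $j<\kappa$. The cost of the list is then the least cost of a string in the gadget.
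\end{proof}

\subsection{VC-dimension results}

\begin{theorem}\label{thm:dtw}
For all $d\ge1$ and $k,m\ge14$,
\[
\VC(\RS_{\DTW,k})=\Theta\bigl(dk\,(\log(km)+\log^2\min\{k,m\})\bigr).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:dtw-upper}. Let $\mu=\min\{k,m\}$. It suffices to prove the three lower bounds $\Omega(dk\log m)$, $\Omega(dk\log k)$ and $\Omega(dk\log^2\mu)$.

The first follows from Lemmas~\ref{lem:lists} and~\ref{lem:dtw-m}, with $g=\lfloor(k-5)/9\rfloor\ge1$ and the largest $K$ such that $3K/2+11\le m$. It implies the second when $k$ is bounded by a constant, and the third when $\mu$ is. For larger $k$, the second is Lemma~\ref{lem:dtw-k}.

For large $\mu$, let $\ell$ be the largest integer with $2^{\ell+2}\le\sqrt\mu/3$, and take the lists of Lemma~\ref{lem:dtw-square}. They satisfy $3\kappa(\kappa+1)+8\le m$. Lemma~\ref{lem:lists} applies with $g=\lfloor(k-5)/(3\kappa+3)\rfloor=\Omega(k/2^\ell)$ and gives
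\[
\VC(\RS_{\DTW,k})\ge(2d-1)\,g\,T_\ell=\Omega(dk\ell^2)=\Omega(dk\log^2\mu).\qedhere
\]
\end{proof}

\section{Conclusion}

For $d\ge2$ and $k,m\ge14$, the VC-dimension of the balls is now known up to a constant factor for all six distance measures, and the same holds for DTW and the discrete Fr\'echet distance on the line. Exact DTW is more complex than the other measures, by a factor of $\Theta(\log k)$ when $k=m$. In particular, the bound of~\cite{CKPR24} for approximate DTW does not extend to the exact distance.

Some cases are not covered. We have not treated the values of $k$ and $m$ below the constants in Table~\ref{tab:results}. On the line, curves are intervals as point sets, so the Hausdorff distance has constant VC-dimension. There we leave open the weak Fr\'echet distance, the discrete Hausdorff distance, and the Fr\'echet distance with $m$ much smaller than $k$. Finally, our upper bound for DTW uses that squared distances become affine after a lifting. It does not apply to sums of unsquared Euclidean distances in dimension two or more.

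\end{document}
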